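\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\mj}{\mathcal{J}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\cf}{\mathcal{C}_f}
\newcommand{\pf}{\mathcal{P}_f}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{H\"older Julia sets with no expanding critical orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Przytycki proved that a polynomial whose basin of infinity is a H\"older domain satisfies the Collet--Eckmann condition, provided its Julia set contains only one critical point. With several critical points, the condition is known to fail for some critical orbits. We show that it can fail for all of them: for every degree $d\geq 3$ and every $a<1/2$, there is a polynomial whose basin of infinity is H\"older with exponent $a$ and whose critical values all have lower Lyapunov exponent $-\infty$, although no critical point is mapped to a critical point. Conversely, for connected Julia sets, a H\"older exponent larger than $1/2$ forces the Lyapunov exponents of the critical values in the Julia set to be finite, and a H\"older exponent larger than $2/3$ forces them to be positive. Both thresholds are optimal.
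\end{abstract}

\maketitle

\section*{Notations}

\begin{itemize}
\item $D(z,r)$ is the open disk with center $z$ and radius $r$, and $\D:=D(0,1)$.
\item $f^{\circ n}$ is the $n$-th iterate of $f$.
\item $A\lesssim B$ means $A\leq CB$ for a constant $C$, and $A\asymp B$ means $A\lesssim B\lesssim A$.
\end{itemize}

\section*{Introduction}

Let $f:\C\to\C$ be a polynomial of degree $d\geq 2$. The points with bounded orbit form a compact set $\mk_f$, whose boundary is the Julia set $\mj_f$. We are interested in the case where these sets are connected. There is then a conformal isomorphism
\[\phi_f:\C\setminus\overline\D\to\C\setminus\mk_f\quad\text{with}\quad \phi_f(w^d)=f\bigl(\phi_f(w)\bigr)\]
(see \cite{Mil} for this and the other classical facts used below). Given $a\in(0,1]$, we say that $f$ is \emph{$a$-H\"older} if $\mj_f$ is connected and $\phi_f$ is H\"older continuous with exponent $a$ on $\{1<|w|\leq 2\}$. In that case $\mj_f$ is locally connected. If moreover $\mk_f$ has empty interior, then $\mj_f$ is a \emph{dendrite}.

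The regularity of $\phi_f$ is related to the growth of derivatives along critical orbits. The \emph{lower Lyapunov exponent} of a point $v$ is
\[\chi(v):=\liminf_{n\to+\infty}\frac1n\log\bigl|(f^{\circ n})'(v)\bigr|.\]
The polynomial $f$ satisfies the \emph{Collet--Eckmann condition} if $\chi(v)>0$ for every critical value $v\in\mj_f$.

\begin{example}
The Chebyshev polynomial $T_d$ is defined by $T_d(w+w^{-1})=w^d+w^{-d}$. Its Julia set is $[-2,2]$ and it is $1$-H\"older. Its critical values belong to the invariant set $\{-2,2\}$, on which $|T_d'|=d^2$. So they have exponent $2\log d$.
\end{example}

The case of one critical point is settled by the following results of \cite{GS}, \cite{Pr} and \cite{LPS}.

\begin{theorem}[Graczyk--Smirnov, Przytycki]\label{thm:GSP}
Let $f$ be a polynomial with connected Julia set and no indifferent cycle. If $f$ satisfies the Collet--Eckmann condition, then $f$ is $a$-H\"older for some $a>0$. The converse holds if $\mj_f$ contains only one critical point.
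\end{theorem}

\begin{theorem}[Levin--Przytycki--Shen]\label{thm:LPS}
If $f(z)=z^d+v$ and $v\in\mj_f$, then $\chi(v)\geq0$.
\end{theorem}

For any number of critical points, being H\"older for some exponent is equivalent to the topological Collet--Eckmann condition, and to uniform hyperbolicity on periodic orbits \cite{GS,PRS}. It does not imply the Collet--Eckmann condition. The counterexamples of Przytycki and Rohde \cite{PR} and of Przytycki, Rivera-Letelier and Smirnov \cite{PRS} are semi-hyperbolic: one critical orbit comes very close to a second critical point, and no critical point in $\mj_f$ is recurrent. In such an example, some critical value in $\mj_f$ has an orbit which stays away from all critical points, and its exponent is positive by Ma\~n\'e's theorem \cite{Ma}. Mihalache \cite{Mih} later showed that the condition can fail at a recurrent critical point.

This leaves open the question of what remains of Theorems \ref{thm:GSP} and \ref{thm:LPS} with several critical points. Must a H\"older polynomial with critical points in $\mj_f$ have \emph{at least one} critical value in $\mj_f$ whose exponent is positive, or non-negative, or merely finite? We show that the answer is negative, and we find the H\"older exponents beyond which it becomes positive.

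\begin{theorem}\label{thmA}
Let $d\geq3$, let $a\in(0,1/2)$ and let $\{\eps_n\}$ be a sequence of positive numbers. There is an $a$-H\"older polynomial $f$ of degree $d$, whose Julia set is a dendrite, such that every critical value $v$ satisfies
\[0<\bigl|(f^{\circ n})'(v)\bigr|<\eps_n\quad\text{for infinitely many }n.\]
In particular, we can have $\chi(v)=-\infty$ for all critical values $v$.
\end{theorem}

\begin{theorem}\label{thmB}
Let $f$ be an $a$-H\"older polynomial of degree $d$ with $a>1/2$. Then every critical value $v\in\mj_f$ satisfies
\[\chi(v)\geq\frac{6a-4}{2a-1}\log d.\]
In particular, if $a>2/3$, then $f$ satisfies the Collet--Eckmann condition.
\end{theorem}

So the threshold $1/2$ is optimal in each degree $d\geq 3$. The last result shows that the inequality of Theorem \ref{thmB} is optimal in the whole range where its right-hand side is negative. Thus the threshold $2/3$ cannot be lowered either.

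\begin{theorem}\label{thmC}
Let $a\in(1/2,2/3)$ and $b>(6a-4)/(2a-1)$. For every sufficiently large multiple $d$ of $3$, there is an $a$-H\"older polynomial of degree $d$, whose Julia set is a dendrite, which has a critical value $v$ with $\chi(v)\leq b\log d$.
\end{theorem}

We do not decide whether $\chi(v)$ must be finite when $a=1/2$, or positive when $a=2/3$. Nor do we claim that $2/3$ is optimal in a fixed degree.

Our examples are limits of polynomials whose critical orbits all land on repelling fixed points. We modify these orbits one at a time, so that the modified orbit
\begin{itemize}
\item spends a long time $m$ near a fixed point,
\item then passes close to another critical point,
\item then spends a long time $m'$ near a fixed point, and finally lands on a fixed point.
\end{itemize}
The visit to the critical point makes the derivative along this orbit small. The main point is that the resulting lower bound on the expansion of the whole polynomial is the minimum of the previous bound and of a quantity determined by $m'/m$ and the multipliers of the fixed points. So the losses do not add up when the operation is repeated. The way we find the modified polynomials, on a curve along which the other critical orbits remain prefixed, is that of Buff, Canela and Roesch \cite{BCR}, who also let two critical points take turns in this way. They used it to construct wandering branching points, whose existence for topologically Collet--Eckmann cubic polynomials is due to Blokh and Oversteegen \cite{BO}.

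In \S\ref{sec:tools} we define anchored polynomials and state two propositions on their perturbations, together with an expansion criterion. In \S\ref{sec:examples} we deduce Theorems \ref{thmA} and \ref{thmC} from the two propositions. Theorem \ref{thmB} is proved in \S\ref{sec:lower}, which is independent of the rest. The expansion criterion is proved in \S\ref{sec:criterion} and the two propositions in \S\ref{sec:perturb}.

\section{Anchored polynomials and main tools}\label{sec:tools}

\subsection{The parameter space}

Fix integers $e_1,\ldots,e_q\geq2$ with $\sum(e_i-1)=d-1$, and set $e:=\max e_i$. Let $\PP$ be the space of polynomials $f$ with marked critical points $c_1,\ldots,c_q$ such that
\[f'(z)=d\prod_{i=1}^q(z-c_i)^{e_i-1}\quad\text{and}\quad\sum_{i=1}^q(e_i-1)c_i=0.\]
It is an affine space of dimension $q$, and its elements are monic and centered. We call $c_i$ \emph{simple} if $e_i=2$.

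The set of $f\in\PP$ with connected Julia set is compact \cite{BH}. So we may fix $R'>R>0$ such that all these polynomials satisfy
\[|f(z)|\geq2|z|\ \text{ for }|z|\geq R\qquad\text{and}\qquad|f(z)|\leq R'\ \text{ for }|z|\leq R.\]
Every unbounded orbit starting in $D(0,R)$ then meets the annulus
\[\A:=\{R\leq|z|\leq R'\}.\]

\subsection{Anchored polynomials}

Let $\cf$ be the set of critical points of $f$ and set $\pf:=\bigcup_{n\geq1}f^{\circ n}(\cf)$.

\begin{definition}
A polynomial $f\in\PP$ is \emph{anchored} if the points $c_i$ are distinct, if $\cf\cap\pf=\emptyset$, and if every critical orbit lands on a repelling fixed point. The fixed points in $\pf$ are the \emph{anchors} of $f$. An anchored polynomial is \emph{exceptional} if $f^{-1}(\pf)\subseteq\pf\cup\cf$.
\end{definition}

If $f$ is exceptional, counting the preimages of $\pf$ with multiplicities gives $d\cdot\#\pf\leq\#\pf+2(d-1)$. Hence
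\begin{equation}\label{eq:exceptional}
\text{an anchored polynomial with $\#\pf\geq3$ is not exceptional.}
\end{equation}

\begin{definition}
The \emph{expansion rate} of an anchored polynomial $f$ is
\[\lambda(f):=\liminf_{n\to+\infty}\ \min_{f^{\circ n}(x)=z}\bigl|(f^{\circ n})'(x)\bigr|^{1/n},\quad\text{where }z\in\C\setminus\pf.\]
\end{definition}

All iterates of $f$ are coverings above the connected open set $\C\setminus\pf$. The Koebe Distortion Theorem, applied along finite chains of disks, shows that $\lambda(f)$ does not depend on $z$. It also shows that for each $\lambda<\lambda(f)$ and each compact set $Y\subset\C\setminus\pf$, there is $C>0$ such that
\begin{equation}\label{eq:koebe}
\bigl|(f^{\circ n})'(x)\bigr|\geq C\lambda^n\quad\text{whenever}\quad f^{\circ n}(x)\in Y.
\end{equation}
Here and below, all rates $\lambda$ are positive numbers.

\subsection{Perturbations}

\begin{definition}
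Let $f$ be anchored. A \emph{perturbation} of $f$ is a sequence $\{g_m\}_{m\geq m_0}$ of non-exceptional anchored polynomials converging to $f$, such that each anchor of $g_m$ is the holomorphic continuation of an anchor of $f$. It \emph{expands at rate} $\lambda$ if there is $C>0$ such that, for all large $m$ and all $n\geq0$,
\[\bigl|(g_m^{\circ n})'(x)\bigr|\geq C\lambda^n\quad\text{whenever}\quad g_m^{\circ n}(x)\in\A.\]
\end{definition}

In the next two statements, $f\in\PP$ is anchored and the multipliers of its anchors have modulus larger than $\kappa>1$. The first statement only serves to move away from the Chebyshev polynomial, which is exceptional.

\begin{proposition}\label{prop:first}
If $f$ has a simple critical point, then it has a perturbation which expands at every rate $\lambda<\min\bigl(\lambda(f),\kappa^{1/e},\kappa^{1/4}\bigr)$.
\end{proposition}

\begin{proposition}[Key proposition]\label{prop:key}
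Assume $f$ is not exceptional and let $c\neq c'$ be simple critical points. There is an integer $r\geq 0$ with the following property. Let $\theta\in(0,1]$ and let $m'=m'(m)$ be integers tending to $+\infty$ with $m'\leq\theta(m+m')$. Then $f$ has a perturbation $\{g_m\}$ such that:
\begin{enumerate}
\item it expands at every rate $\lambda<\min\bigl(\lambda(f),\kappa^{1/e},\kappa^{1/2-\theta/4}\bigr)$;
\item the critical value $v_m$ of $g_m$ corresponding to $c$ satisfies
\[\bigl|(g_m^{\circ(m+r)})'(v_m)\bigr|\asymp|\mu_m|^m\,|\mu'_m|^{-m'/2}\quad\text{as }m\to+\infty,\]
where $\mu_m$ and $\mu'_m$ are multipliers of anchors of $g_m$.
\end{enumerate}
\end{proposition}

Both expansion statements rely on the following criterion.

\begin{lemma}[Expansion criterion]\label{lem:criterion}
Let $\{g_m\}$ be a perturbation of an anchored polynomial $f$, let $Y\subset\C\setminus\pf$ be compact, and let $\nu>1$ and $C>0$. Assume that for $m$ large, and for every $x\in\overline D(0,R')$ with unbounded $g_m$-orbit, there is an integer $N\geq1$ such that
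\begin{itemize}
\item $g_m^{\circ N}(x)\in Y$ and $\bigl|(g_m^{\circ N})'(x)\bigr|\geq C\nu^N$;
\item either $N=1$ or $|g_m^{\circ N}(x)|<R$.
\end{itemize}
Then $\{g_m\}$ expands at every rate $\lambda<\min\bigl(\lambda(f),\nu\bigr)$.
\end{lemma}

\section{Existence of H\"older polynomials with small critical derivatives}\label{sec:examples}

In this section, Propositions \ref{prop:first} and \ref{prop:key} are taken for granted.

\subsection{Two starting polynomials}

\begin{lemma}\label{lem:seed1}
Assume $d\geq3$ and $e_1=\cdots=e_q=2$. Let $1<\kappa<d^2<K$ and $\lambda<\kappa^{1/4}$. There is a non-exceptional anchored $f_0\in\PP$ with $\lambda(f_0)>\lambda$, whose anchors have multipliers with modulus in $(\kappa,K)$.
\end{lemma}

\begin{proof}
The polynomial $T_d$ has $d-1$ simple critical points in $(-2,2)$ and its critical values are $\pm2$. It is anchored, and its anchors have multiplier $d^2$. The identity
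\begin{equation}\label{eq:cheb}
T_n'(x)^2\,(x^2-4)=n^2\bigl(T_n(x)^2-4\bigr),
\end{equation}
applied to $T_{d^k}=T_d^{\circ k}$, gives $\lambda(T_d)\geq d>\kappa^{1/4}$. Apply Proposition \ref{prop:first} to $T_d$, with a rate in $(\lambda,\kappa^{1/4})$, and take $f_0:=g_m$ with $m$ large.
\end{proof}

The second polynomial is modeled on a tripod instead of a segment.

\begin{lemma}\label{lem:seed2}
For $n$ large, there is a non-exceptional anchored polynomial $F$ of degree $3n$ with one critical point of local degree $3$ and $3(n-1)$ simple critical points. It has a single anchor, whose multiplier has modulus $3\sqrt3\,n^2$, and $\lambda(F)\gtrsim n^{2/3}$ with a constant independent of $n$.
\end{lemma}

\begin{proof}
These properties are invariant under affine conjugacy, so we need not make $F$ monic and centered. Set $\omega:={\rm e}^{2\pi{\rm i}/3}$, let $L$ be the affine map with $L(2)=1$ and $L(-2)=\omega$, and set
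\[F(z):=L\circ T_n(4z^3-2).\]
The critical points are $0$, with local degree $3$, and $3(n-1)$ simple points satisfying $z^3\in(0,1)$. The critical values are $1$ and $\omega$. Moreover, $F(1)=F(\omega)=F(\omega^2)=1$ and $F'(1)=3(1-\omega)n^2$. So $F$ is anchored, $\mathcal P_F=\{1,\omega\}$, and the point $\omega^2$ shows that $F$ is not exceptional.

Assume $|F(z)|\leq2$ and write $4z^3-2=w+w^{-1}$ with $|w|\geq1$. Then $|w|^n\lesssim1$. So $|z|\leq2$ if $n$ is large, and $|T_n'(w+w^{-1})|\leq n^2|w|^{n-1}\lesssim n^2$. It follows that
\[|F'(z)|\lesssim n^2|z|^2.\]
Set $Q(z):=(z-1)(z-\omega)$. From \eqref{eq:cheb} we get $F'(z)^2(z^3-1)=9n^2z\,Q\bigl(F(z)\bigr)$. Therefore, if in addition $F(z)\notin\{1,\omega\}$,
\[|F'(z)|\,\frac{|Q(z)|^{2/3}}{|Q(F(z))|^{2/3}}=|F'(z)|^{-1/3}\left(\frac{9n^2|z|}{|z-\omega^2|}\right)^{2/3}\gtrsim n^{2/3}.\]
Every backward orbit of the point $2$ stays in $\overline D(0,2)$, where $Q$ is bounded. Multiplying these inequalities along such an orbit gives $\lambda(F)\gtrsim n^{2/3}$.
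\end{proof}

\subsection{Passing to the limit}

\begin{lemma}\label{lem:limit}
Assume at least two of the $e_i$ are equal to $2$. Let $a\in(0,1)$, $\theta\in(0,1]$, $1<\kappa<K$, and let $\{\eps_n\}$ be positive numbers. Set $\lambda:=d^a$ and assume that:
\begin{enumerate}
\item $\lambda<\min\bigl(\kappa^{1/e},\kappa^{1/2-\theta/4}\bigr)$;
\item there is a non-exceptional anchored $f_0\in\PP$ with $\lambda(f_0)>\lambda$, whose anchors have multipliers with modulus in $(\kappa,K)$;
\item for each $r\geq0$, there are integers $m'=m'(m)\to+\infty$ with $m'\leq\theta(m+m')$ and $K^m\kappa^{-m'/2}=o(\eps_{m+r})$.
\end{enumerate}
Then there is an $a$-H\"older polynomial $f\in\PP$, whose Julia set is a dendrite, such that for each simple critical point $c$,
\[0<\bigl|(f^{\circ n})'(f(c))\bigr|<\eps_n\quad\text{for infinitely many }n.\]
\end{lemma}

\begin{proof}
By \eqref{eq:koebe}, there is $C_0>0$ such that $f=f_0$ satisfies
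\begin{equation}\label{eq:uniform}
\bigl|(f^{\circ n})'(x)\bigr|>C_0\lambda^n\quad\text{whenever}\quad n\geq0\text{ and }f^{\circ n}(x)\in\A.
\end{equation}
Let $\MM$ be the set of polynomials which have the properties required of $f_0$ in (2) and satisfy \eqref{eq:uniform} with this constant $C_0$. Its closure $\overline\MM$ is a non-empty compact set of polynomials with connected Julia sets.

We first show that every $f\in\overline\MM$ is $a$-H\"older. By Hurwitz's Theorem, $f$ satisfies \eqref{eq:uniform} with $\geq$ in place of $>$. Let $|w|>1$ be close to $1$, set $x:=\phi_f(w)$ and choose $n$ with $f^{\circ n}(x)\in\A$. Then $w^{d^n}$ lies in the compact set $\phi_f^{-1}(\A)$, so $d^n(|w|-1)\asymp1$. Differentiating $f^{\circ n}(\phi_f(w))=\phi_f(w^{d^n})$ gives
\[|\phi_f'(w)|\lesssim d^n\lambda^{-n}\asymp(|w|-1)^{a-1}.\]
By the Hardy--Littlewood Theorem (see \cite{Po}), $f$ is $a$-H\"older.

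Next, if $f\in\MM$ and $f^{\circ p}(z)=z$, then $|(f^{\circ p})'(z)|\geq\lambda^p$. For an anchor this holds because $\kappa>\lambda$, and otherwise it follows from \eqref{eq:koebe} with $Y=\{z\}$. The inequality passes to $\overline\MM$. So all cycles of $f\in\overline\MM$ are repelling. By Sullivan's Theorem and the classification of periodic Fatou components, $\mk_f$ has empty interior. Thus $\mj_f$ is a dendrite.

For $N\geq1$ and for each index $i$ with $e_i=2$, consider the following open subsets of $\overline\MM$:
\begin{itemize}
\item the set $O_N$ of polynomials whose marked critical points are distinct and such that $f^{\circ n}(\cf)\cap\cf=\emptyset$ for $1\leq n\leq N$;
\item the set $O_{N,i}$ of polynomials such that $|(f^{\circ n})'(f(c_i))|<\eps_n$ for some $n\geq N$.
\end{itemize}
Any polynomial in the intersection of all these sets has the required properties. By Baire's Theorem, it is enough to show that each of them is dense in $\overline\MM$. This is clear for $O_N$, which contains $\MM$.

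Let $f\in\MM$. Apply Proposition \ref{prop:key} with $c=c_i$, with another simple critical point $c'$, and with the integers $m'$ given by (3). By (1), the perturbation $\{g_m\}$ expands at some rate $\lambda_1>\lambda$. So, for $m$ large, $\lambda(g_m)>\lambda$ and $g_m$ satisfies \eqref{eq:uniform} for all $n\geq n_1$, where $n_1$ does not depend on $m$. For each of the finitely many $n<n_1$, condition \eqref{eq:uniform} is open and holds for $f$. The condition on the multipliers of the anchors is open too. Hence $g_m\in\MM$ for $m$ large. Finally,
\[\bigl|(g_m^{\circ(m+r)})'(v_m)\bigr|\lesssim K^m\kappa^{-m'/2}=o(\eps_{m+r}),\]
so $g_m\in O_{N,i}$ for $m$ large. Since $g_m\to f$, the set $O_{N,i}$ is dense.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

Take all $e_i$ equal to $2$, so that $q=d-1\geq2$. Take $\theta=1$ and choose $d^{4a}<\kappa<d^2<K$. Then Assumption (1) of Lemma \ref{lem:limit} holds, and (2) is Lemma \ref{lem:seed1}. Since $\theta=1$, the integers $m'$ may grow as fast as we wish, so (3) holds. Lemma \ref{lem:limit} provides the required polynomial. With $\eps_n={\rm e}^{-n^2}$, we get $\chi(v)=-\infty$ for all critical values $v$.\qed

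\subsection{Proof of Theorem \ref{thmC}}

For $\theta\in(0,2-2a)$, set $\tau:=\theta/(1-\theta)$. As $\theta\to2-2a$, the number $2-\tau$ tends to $(6a-4)/(2a-1)$. Fix $\theta$ so that $2-\tau<b$. Since $a<2/3$ and $a<1-\theta/2$, there is $\eta>0$ such that
\[\frac{2-\eta}{3}>a,\qquad(2-\eta)\left(\frac12-\frac\theta4\right)>a\qquad\text{and}\qquad2+\eta-(2-\eta)\frac\tau2<b.\]
Let $d=3n$ and let the $e_i$ be the local degrees of the critical points in Lemma \ref{lem:seed2}, so that $e=3$. Set $\kappa:=d^{2-\eta}$, $K:=d^{2+\eta}$ and $\eps_k:=d^{bk}$.

The first two inequalities give Assumption (1) of Lemma \ref{lem:limit}. Lemma \ref{lem:seed2} gives (2) when $n$ is large. The third inequality gives (3) with $m':=\lfloor\tau m\rfloor$. The resulting polynomial satisfies $\chi(f(c))\leq b\log d$ for every simple critical point $c$.\qed

\section{The lower bound on Lyapunov exponents}\label{sec:lower}

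This section contains the proof of Theorem \ref{thmB}. Let $f$ be $a$-H\"older with $a\in(1/2,1]$ and let $v\in\mj_f$ be a critical value. The implicit constants depend only on $f$ and $a$.

Let $G$ be the Green function of $f$, which vanishes on $\mk_f$ and is equal to $\log|\phi_f^{-1}|$ elsewhere. It satisfies $G\circ f=d\cdot G$. The Koebe estimates give $\dist(\phi_f(w),\mk_f)\gtrsim(|w|-1)^2$ for $1<|w|\leq2$ (see \cite{Po}). Hence
\begin{equation}\label{eq:upper}
G(z)\lesssim\dist(z,\mk_f)^{1/2}\quad\text{for all }z\in\C.
\end{equation}
In particular, $G\circ f^{\circ n}$, and thus $f^{\circ n}$, is bounded independently of $n$ on the $d^{-2n}$-neighborhood of $\mk_f$. By the Cauchy estimates, there is $C_1$ such that
\begin{equation}\label{eq:markov}
\bigl|(f^{\circ n})'(z)\bigr|<C_1d^{2n}\quad\text{whenever}\quad\dist(z,\mk_f)\leq d^{-2n}/2.
\end{equation}

In the other direction, write $v=f(c)$ with $c\in\mj_f$ critical. The map $\phi_f$ extends continuously to the unit circle, and $c=\phi_f(\zeta)$ for some $|\zeta|=1$. For $s\in(0,1)$, the point $z:=f\circ\phi_f((1+s)\zeta)$ satisfies $|z-v|\lesssim s^{2a}$ and $G(z)\asymp s$. Therefore
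\begin{equation}\label{eq:lowerG}
\sup_{D(v,\rho)}G\gtrsim\rho^{1/(2a)}\quad\text{for }\rho\in(0,1).
\end{equation}

Set $p:=2a/(2a-1)$ and note that $p\geq2$.

\begin{lemma}\label{lem:nocrit}
There is $\rho_0\in(0,1/2)$ such that for all $n\geq 1$, the iterate $f^{\circ n}$ has no critical point in $D(v,\rho_n)$, where $\rho_n:=\rho_0d^{-pn}$.
\end{lemma}

\begin{proof}
Suppose $f^{\circ k}(\xi)=c'$ is critical for some $\xi\in D(v,\rho_n)$ and some $0\leq k<n$. By \eqref{eq:markov}, every $z\in D(v,\rho_n)$ satisfies
\[|f^{\circ k}(z)-c'|\lesssim d^{2k}\rho_n\leq\rho_0.\]
Taking $z=v$ gives $\dist(c',\mj_f)\lesssim\rho_0$. There are finitely many critical points, so $c'\in\mj_f$ if $\rho_0$ is small enough. Since $c'$ is critical, $|f^{\circ(k+1)}(z)-f(c')|\lesssim(d^{2k}\rho_n)^2$. By \eqref{eq:upper},
\[G(z)=d^{-k-1}G\bigl(f^{\circ(k+1)}(z)\bigr)\lesssim d^k\rho_n\leq d^n\rho_n.\]
Comparing with \eqref{eq:lowerG}, we obtain $1\lesssim d^n\rho_n^{1-1/(2a)}=\rho_0^{1/p}$. This is false if $\rho_0$ is small enough.
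\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By \eqref{eq:markov} and Lemma \ref{lem:nocrit}, the function
\[h_n:=\log\frac{C_1d^{2n}}{|(f^{\circ n})'|}\]
is positive and harmonic on $D(v,\rho_n)$. Fix $\delta\in(0,1)$ and set $\gamma:=(1-\delta)/(1+\delta)$. By Harnack's Inequality, $h_n\geq\gamma h_n(v)$ on $D(v,\delta\rho_n)$. On this disk, we therefore have
\[|f^{\circ n}(z)-f^{\circ n}(v)|\lesssim\delta\rho_n\,d^{2n}\,{\rm e}^{-\gamma h_n(v)}.\]
By \eqref{eq:upper}, it follows that $G(z)=d^{-n}G(f^{\circ n}(z))\lesssim(\delta\rho_n)^{1/2}{\rm e}^{-\gamma h_n(v)/2}$. Comparing with \eqref{eq:lowerG} gives ${\rm e}^{\gamma h_n(v)}\lesssim(\delta\rho_n)^{1-1/a}$. Thus
\[\gamma\limsup_{n\to+\infty}\frac{h_n(v)}n\leq p\left(\frac1a-1\right)\log d=\frac{2-2a}{2a-1}\log d.\]
Letting $\delta\to0$, we conclude that
\[\chi(v)\geq\left(2-\frac{2-2a}{2a-1}\right)\log d=\frac{6a-4}{2a-1}\log d.\qedhere\]
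\end{proof}

\section{The expansion criterion}\label{sec:criterion}

We now establish Lemma \ref{lem:criterion}. Choose $\lambda_1$ with $\lambda<\lambda_1<\min(\lambda(f),\nu)$. Apply \eqref{eq:koebe} to a compact neighborhood $Y'\subset\C\setminus\pf$ of $Y$. Decreasing $C$, we may assume that $C\leq1$ and that $|(f^{\circ n})'(x)|\geq2C\lambda_1^n$ whenever $f^{\circ n}(x)\in Y'$. Fix $L\geq 1$ such that
\[C^2\lambda_1^n\geq\lambda^n\quad\text{for all }n\geq L.\]
Since $g_m\to f$, for $m$ large we have
\begin{equation}\label{eq:short}
\bigl|(g_m^{\circ n})'(x)\bigr|\geq C\lambda_1^n\quad\text{whenever}\quad n<L\text{ and }g_m^{\circ n}(x)\in Y.
\end{equation}

Let $x_0,\ldots,x_n$ be an orbit of $g_m$ with $x_n\in\A$. These points lie in $\overline D(0,R')$ and have unbounded orbits. Starting from $x_0$, use the hypothesis repeatedly to cut the orbit into consecutive \emph{blocks}, the block starting at $x_j$ having the length $N$ associated to $x_j$. No block starts before time $n$ and ends after time $n$. Indeed, such a block would have length at least $2$ and would end outside $D(0,R)$.

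Group consecutive blocks into \emph{packets}, closing a packet as soon as its length is at least $L$. A closed packet of length $k$ consists of an initial part, which is either empty or has length less than $L$ and ends in $Y$, followed by one block. By \eqref{eq:short} and the hypothesis, the derivative along this packet has modulus at least $C^2\lambda_1^k\geq\lambda^k$. There may remain a last packet of length $k<L$, which contributes at least $C\lambda^k$ by \eqref{eq:short}. Altogether, $|(g_m^{\circ n})'(x_0)|\geq C\lambda^n$.\qed

\section{The two perturbations}\label{sec:perturb}

We prove Propositions \ref{prop:first} and \ref{prop:key} together. Let $f$ be anchored and let $c$ and $c'$ be simple critical points.
\begin{itemize}
\item In \emph{Case I} (Proposition \ref{prop:first}), we take $c'=c$.
\item In \emph{Case II} (Proposition \ref{prop:key}), $c'\neq c$ and $f$ is not exceptional.
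\end{itemize}
Critical points and anchors have holomorphic continuations to polynomials $g\in\PP$ close to $f$. We denote these by the same letters when $g$ is clear from the context. The implicit constants do not depend on $g$, on $m$, or on the orbit under consideration, and $m$ is always assumed to be large.

\subsection{Local coordinates}

Around each anchor $\alpha$, choose a small disk $\Delta_\alpha$ whose closure lies in $D(0,R)$ and contains no other point of $\pf\cup\cf$. For $g$ close to $f$, let $\mu_\alpha$ be the multiplier of $\alpha$, so that $|\mu_\alpha|>\kappa$. Let $\psi_\alpha:\Delta_\alpha\to\C$ be a univalent linearizing coordinate depending holomorphically on $g$, with $|\psi_\alpha'|\asymp1$. Multiplying it by a constant, we may assume that its image contains the disk of radius $|\mu_\alpha|+1$ centered at $0$. Then
\[\psi_\alpha\circ g=\mu_\alpha\psi_\alpha\quad\text{on}\quad U_\alpha:=\{|\psi_\alpha|<1\}.\]
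The \emph{exit time} of $x\in U_\alpha\setminus\{\alpha\}$ is the least $k\geq1$ such that $|\mu_\alpha^k\psi_\alpha(x)|\geq1$. It satisfies
\begin{equation}\label{eq:exit}
|\psi_\alpha(x)|\asymp|\mu_\alpha|^{-k}\quad\text{and}\quad\bigl|(g^{\circ k})'(x)\bigr|\asymp|\mu_\alpha|^k.
\end{equation}
The \emph{exit point} $g^{\circ k}(x)$ lies in a compact subset of $D(0,R)\setminus\pf$ which does not depend on $g$.

Fix $\ell\geq1$ such that $f^{\circ\ell}$ maps each point of the finite set $f^{-1}(\pf)$ to an anchor. This set contains $\cf$ and $\pf$. Around each $\xi\in f^{-1}(\pf)$, choose a small disk $B_\xi$ such that:
\begin{itemize}
\item the closures $\overline B_\xi$ are pairwise disjoint and lie in $D(0,R)$;
\item $f^{\circ\ell}(\overline B_\xi)\subset U_\alpha$, where $\alpha:=f^{\circ\ell}(\xi)$;
\item $\overline B_\xi\setminus\{\xi\}$ contains no critical point of $f^{\circ\ell}$ and no preimage of $\alpha$ by $f^{\circ\ell}$.
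\end{itemize}
Since $\pf$ contains no critical point, $f^{\circ\ell}$ and $f$ have the same local degree at $\xi$. So, if $\xi$ is not critical, then $|(g^{\circ\ell})'|\asymp1$ on $B_\xi$ for $g$ close to $f$.

If $\xi=c_i$, set $u_i(g):=\psi_\alpha(g^{\circ\ell}(c_i))$. The functions
\[\frac{\psi_\alpha(g^{\circ\ell}(x))-u_i(g)}{(x-c_i)^{e_i}}\quad\text{and}\quad\frac{(g^{\circ\ell})'(x)}{(x-c_i)^{e_i-1}}\]
are holomorphic in $(g,x)$, and they do not vanish on $\overline B_\xi$ when $g=f$. Hence, for $g$ close to $f$ and $x\in B_\xi$,
\begin{equation}\label{eq:local}
\bigl|\psi_\alpha(g^{\circ\ell}(x))-u_i(g)\bigr|\asymp|x-c_i|^{e_i}\quad\text{and}\quad\bigl|(g^{\circ\ell})'(x)\bigr|\asymp|x-c_i|^{e_i-1}.
\end{equation}

From now on, $\alpha:=f^{\circ\ell}(c)$ and $\alpha':=f^{\circ\ell}(c')$. We write $\mu:=\mu_\alpha$ and $\mu':=\mu_{\alpha'}$, and we write $u$ for the function $u_i$ associated to $c$.

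\subsection{Construction of the polynomials $g_m$}

The $q-1$ equations $u_i=0$, for $c_i\neq c$, define an analytic set of dimension at least $1$ at $f$. Let $t\mapsto F_t$ be a non-constant holomorphic germ in this set with $F_0=f$. The algebraic set
\[\bigl\{g\in\PP~;~g^{\circ(\ell+1)}(c_i)=g^{\circ\ell}(c_i)\text{ for all }i\bigr\}\]
consists of polynomials with connected Julia sets. So it is bounded, hence finite. It follows that $u(F_t)$ does not vanish identically. After a change of parameter, $u(F_t)=t^p$ for some integer $p\geq1$.

The iterated preimages of $c'$ are dense in $\mj_f$, so there are $y\in U_\alpha$ and $s\geq1$ with $f^{\circ s}(y)=c'$. As $c'\notin\pf$, we have $y\neq\alpha$ and $(f^{\circ s})'(y)\neq0$. Set
\[r:=\ell+s\quad\text{and}\quad n_0:=m+r.\]

Let $\mu_0$ and $\zeta_0\neq0$ be the values of $\mu$ and $\psi_\alpha(y)$ for $f$. For $\zeta$ in a small disk around $\zeta_0$, set $t_m(\zeta):=(\mu_0^{-m}\zeta)^{1/p}$, using a holomorphic branch of the root. These parameters tend to $0$ exponentially fast. So, for $g=F_{t_m(\zeta)}$, we have $(\mu/\mu_0)^m\to1$ and
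\[\psi_\alpha\bigl(g^{\circ(\ell+m)}(c)\bigr)=\mu^mu(g)\longrightarrow\zeta,\]
uniformly in $\zeta$. Consequently, the holomorphic functions
\[H_m(\zeta):=\psi_{\alpha'}\bigl(g^{\circ(n_0+\ell)}(c)\bigr),\quad\text{with }g=F_{t_m(\zeta)},\]
converge uniformly near $\zeta_0$ to $\psi_{\alpha'}\circ f^{\circ(s+\ell)}\circ\psi_\alpha^{-1}$. This limit is not constant and vanishes at $\zeta_0$.

In Case I, Hurwitz's Theorem gives $\zeta_m\to\zeta_0$ with
\[H_m(\zeta_m)=0.\]

In Case II, there is a point $\xi\in f^{-1}(\pf)\setminus(\pf\cup\cf)$. Let $y'\in U_{\alpha'}$ be an iterated preimage of $\xi$. Then $y'\neq\alpha'$, the orbit of $y'$ contains no critical point, and $f^{\circ s'}(y')$ is an anchor $\alpha''$ for some $s'\geq 1$. So $y'$ has a holomorphic continuation satisfying $g^{\circ s'}(y')=\alpha''$. The quantity $(\mu')^{-m'}\psi_{\alpha'}(y')$, evaluated at $g=F_{t_m(\zeta)}$, tends to $0$ uniformly in $\zeta$. Hurwitz's Theorem gives $\zeta_m\to\zeta_0$ with
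\[H_m(\zeta_m)=(\mu')^{-m'}\psi_{\alpha'}(y').\]

In both cases, set $g_m:=F_{t_m(\zeta_m)}$, so that $g_m\to f$. For the rest of the proof, $g=g_m$ and all continuations are evaluated at $g_m$. Set
\[z_j:=g^{\circ j}(c)\quad\text{and}\quad\sigma:=|z_{n_0}-c'|.\]
Then $z_{\ell+m}\to y$, $\sigma\to0$ and $|u|\asymp|\mu|^{-m}$. Applying \eqref{eq:local} at $c'$ gives
\begin{equation}\label{eq:sigma}
\sigma^2\asymp|\mu|^{-m}\ \text{ in Case I}\qquad\text{and}\qquad\sigma^2\asymp|\mu'|^{-m'}\ \text{ in Case II}.
\end{equation}
The orbit of $c$ is at the fixed point $\alpha''$ at time $n_1$, where
\begin{itemize}
\item $n_1:=n_0+\ell$ and $\alpha'':=\alpha$ in Case I;
\item $n_1:=n_0+\ell+m'+s'$ in Case II.
\end{itemize}

Let us check that $\{g_m\}$ is a perturbation of $f$. Every critical orbit of $g$ lands on the continuation of an anchor of $f$. Consider the union of $\pf$, of the disks $\overline\Delta_\beta$ over all anchors $\beta$, of the points $f^{\circ j}(y)$ with $j<s$ and, in Case II, of the $f$-orbit of $y'$. This compact set contains no critical point of $f$, and all points of $\mathcal P_g$ other than $z_{n_0}$ are within distance $o(1)$ of it. The point $z_{n_0}$ is not critical either, because $\sigma$ is small and positive. So $g$ is anchored. The points $z_\ell,\ldots,z_{\ell+m}$ are distinct, so $g$ is not exceptional by \eqref{eq:exceptional}.

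Finally, the chain rule gives
\[\bigl|(g^{\circ n_0})'(z_1)\bigr|=\prod_{j=1}^{n_0}|g'(z_j)|\asymp|\mu|^m\sigma.\]
Together with \eqref{eq:sigma}, this proves Assertion (2) of Proposition \ref{prop:key}.

\subsection{Expansion}

It remains to verify the hypothesis of Lemma \ref{lem:criterion} with
\[\nu:=\min\bigl(\kappa^{1/e},\kappa^{1/2-\theta/4}\bigr),\]
where we set $\theta:=1$ in Case I. Let $x\in\overline D(0,R')$ have an unbounded orbit $x_j:=g^{\circ j}(x)$. This orbit never lands on a fixed point, so the exit times used below are finite. We shall find $N\geq1$ with $|(g^{\circ N})'(x)|\gtrsim\nu^N$ in such a way that one of the following holds:
\begin{itemize}
\item $N=1$ and $x$ lies in none of the disks $B_\xi$;
\item $x_N$ is an exit point;
\item $x_N\in B_{c'}$.
\end{itemize}
In each situation, $x_N$ belongs to a compact subset of $\C\setminus\pf$ which does not depend on $m$. In the last two, $|x_N|<R$. So this will complete the proof.

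\subsubsection*{Orbits which do not follow the orbit of $c$}

If $x$ lies in none of the disks $B_\xi$, then $|g'(x)|\gtrsim1$ and we take $N=1$.

Assume $x\in B_\xi$. Set $\beta:=f^{\circ\ell}(\xi)$ and $w:=\psi_\beta(x_\ell)$, and let $k$ be the exit time of $x_\ell$. If $\xi$ is not critical, then $|(g^{\circ(\ell+k)})'(x)|\asymp|\mu_\beta|^k$. If $\xi=c_i\neq c$, then $u_i=0$, and \eqref{eq:exit} and \eqref{eq:local} give
\begin{equation}\label{eq:ordinary}
\bigl|(g^{\circ(\ell+k)})'(x)\bigr|\asymp|w|^{1-1/e_i}|\mu_\beta|^k\asymp|\mu_\beta|^{k/e_i}.
\end{equation}
Now let $\xi=c$, and let $\eta>0$ be a small constant, independent of $m$, to be fixed in the next paragraph. If $|w-u|\geq\eta|u|$, then $|w|\lesssim|w-u|$ and
\[\bigl|(g^{\circ(\ell+k)})'(x)\bigr|\asymp|w-u|^{1/2}|\mu|^k\gtrsim|\mu|^{k/2}.\]
In these three situations, we take $N:=\ell+k$.

\subsubsection*{Orbits which follow the orbit of $c$ up to $c'$}

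We are left with the case where $x\in B_c$ and $|w-u|<\eta|u|$. Set
\[\rho:=|\mu|^m|w-u|.\]
Since $\mu^mu\to\zeta_0\in\D$ and the orbit of $x$ is unbounded, we have $0<\rho<\eta$. Fix $\eta$ so small that $x_\ell,\ldots,x_{\ell+m}$ lie in $U_\alpha$, and that $x_{\ell+m}$ lies in a fixed small disk around $y$ on which $|(g^{\circ s})'|\asymp1$ and which $g^{\circ s}$ maps into $B_{c'}$. Then $x_{n_0}\in B_{c'}$, and by \eqref{eq:local},
\begin{equation}\label{eq:arrival}
|x_{n_0}-z_{n_0}|\lesssim\rho\quad\text{and}\quad\bigl|(g^{\circ n_0})'(x)\bigr|\asymp|w-u|^{1/2}|\mu|^m=\rho^{1/2}|\mu|^{m/2}.
\end{equation}
The small factor $\rho^{1/2}$ has to be compensated. We distinguish two situations, using a second small constant $\eta'>0$ independent of $m$.

\subsubsection*{First situation: $\rho\leq\eta'\sigma$}

Here $x$ follows the orbit of $c$ until it lands. Set
\[\Gamma:=\sigma\asymp|\mu|^{-m/2}\ \text{ in Case I}\qquad\text{and}\qquad\Gamma:=\sigma|\mu'|^{m'}\asymp\sigma^{-1}\asymp|\mu'|^{m'/2}\ \text{ in Case II}.\]
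We claim that if $\eta'$ is small enough, then $x_{n_1}\in U_{\alpha''}$,
\begin{equation}\label{eq:landing}
|\psi_{\alpha''}(x_{n_1})|\lesssim\Gamma\rho\quad\text{and}\quad\bigl|(g^{\circ n_1})'(x)\bigr|\gtrsim\Gamma\rho^{1/2}|\mu|^{m/2}.
\end{equation}
Indeed, $x_{n_0}$ lies in $D(z_{n_0},\sigma/2)$, and on this disk $|(g^{\circ\ell})'|\asymp\sigma$ by \eqref{eq:local}. So
\[\bigl|\psi_{\alpha'}(x_{n_0+\ell})-\psi_{\alpha'}(z_{n_0+\ell})\bigr|\lesssim\sigma\rho.\]
This proves the claim in Case I. In Case II, the next $m'$ iterates multiply this difference by $|\mu'|^{m'}$, and $\sigma\rho|\mu'|^{m'}\asymp\rho/\sigma\leq\eta'$. So, for $\eta'$ small, the orbit of $x$ stays in $U_{\alpha'}$ during these iterates. It arrives in a fixed small disk around $y'$, on which $|(g^{\circ s'})'|\asymp1$ and which $g^{\circ s'}$ maps into $U_{\alpha''}$. The claim follows, and $\eta'$ is now fixed.

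Let $k$ be the exit time of $x_{n_1}$ and take $N:=n_1+k$. By \eqref{eq:exit} and \eqref{eq:landing}, we have $|\mu_{\alpha''}|^{k/2}\gtrsim(\Gamma\rho)^{-1/2}$. Therefore
\[\bigl|(g^{\circ N})'(x)\bigr|\gtrsim\Gamma\rho^{1/2}|\mu|^{m/2}|\mu_{\alpha''}|^k\gtrsim\Gamma^{1/2}|\mu|^{m/2}|\mu_{\alpha''}|^{k/2}.\]
In Case I, this is $\gtrsim\kappa^{m/4+k/2}\gtrsim\kappa^{N/4}$, as required. In Case II, it is $\gtrsim\kappa^{m/2+m'/4+k/2}$, so that
\begin{equation}\label{eq:final}
\bigl|(g^{\circ N})'(x)\bigr|\gtrsim\kappa^{N/2-j/4}\quad\text{with}\quad0\leq j\leq m'\quad\text{and}\quad N\geq m+j,
\end{equation}
where $j:=m'$.

\subsubsection*{Second situation: $\rho>\eta'\sigma$}

In Case I, take $N:=n_0$. By \eqref{eq:sigma} and \eqref{eq:arrival},
\[\bigl|(g^{\circ N})'(x)\bigr|\gtrsim\sigma^{1/2}|\mu|^{m/2}\asymp|\mu|^{m/4}\gtrsim\kappa^{N/4}.\]
This completes the proof of Proposition \ref{prop:first}.

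In Case II, let $k$ be the exit time of $x_{n_0+\ell}$, and take $N:=n_0+\ell+k$ and $j:=\min(k,m')$. We have $|x_{n_0}-c'|\lesssim\rho+\sigma\lesssim\rho$. So, by \eqref{eq:exit}, \eqref{eq:local} and \eqref{eq:sigma},
\[|\mu'|^{-k}\asymp|x_{n_0}-c'|^2\lesssim\rho^2\quad\text{and}\quad|\mu'|^{-m'}\asymp\sigma^2\lesssim\rho^2.\]
Hence $\rho^{1/2}\gtrsim|\mu'|^{-j/4}$. Combining \eqref{eq:arrival} with \eqref{eq:ordinary} applied to $x_{n_0}\in B_{c'}$, we get
\[\bigl|(g^{\circ N})'(x)\bigr|\asymp\rho^{1/2}|\mu|^{m/2}|\mu'|^{k/2}\gtrsim|\mu|^{m/2}|\mu'|^{k/2-j/4}\gtrsim\kappa^{N/2-j/4}.\]
So \eqref{eq:final} holds in this situation too.

In both situations of Case II, the constraints in \eqref{eq:final} give
\[\frac jN\leq\frac j{m+j}\leq\frac{m'}{m+m'}\leq\theta.\]
Therefore $|(g^{\circ N})'(x)|\gtrsim\kappa^{(1/2-\theta/4)N}\geq\nu^N$. This completes the proof of Proposition~\ref{prop:key}.\qed

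\end{document}
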